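\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sT}{\mathsf T}\newcommand{\sD}{\mathsf D}
\newcommand{\oU}{\overline U}\newcommand{\oS}{\overline\Sigma}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ld}{ld}\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\dv}{div}

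\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\title{Stable limits of ruled surface pairs of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\frac1nD)\to C$ be a ruled surface fibered in log Calabi--Yau pairs.
Inchiostro, Svaldi and Zhao described the KSBA-stable limits of
$(X,(\frac1n+\epsilon_1)D+\epsilon_2F)$, where $F$ marks the degenerate fibers and
$\epsilon_1\ll\epsilon_2$. In log Kodaira dimension one we remove both the marking and the
inequality. We prove three results:
\begin{enumerate}
\item for every small polarization, the limit is smooth outside its double locus;
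\item without marked fibers, the components contracted by the fibration are toric or belong
to two dihedral series, and we determine exactly which ones occur;
\item the fibers with boundary part less than one are classified for every $n$.
\end{enumerate}
The proofs use reduction of binary forms and a ruled model for each component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Families of pairs of log general type have KSBA compactifications, but the boundary is known in
few cases. For surfaces fibered in log Calabi--Yau pairs, Inchiostro, Svaldi and Zhao
\cite{ISZ25} described it after marking the degenerate fibers. This marking forces the limits to
remain fibered in curves. In this paper we describe the limits for an arbitrary small
polarization, and in particular when no fiber is marked.

\medskip
Let $X\to C$ be a $\bP^1$-bundle, let $D$ be a divisor of degree $2n$ on the fibers, and let $F$ be
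the sum of the fibers on which $D$ is not reduced. For $0<\epsilon_1\ll\epsilon_2\ll1$,
\cite[Theorem 1.1]{ISZ25} states that a limit of $(X,(\frac1n+\epsilon_1)D+\epsilon_2F)$ has an
equidimensional fibration over a nodal curve. It describes the components in terms of projective
bundles over orbifold curves, and it classifies the fibers when $n=2$.

We consider $\bP^1$-bundles $\pi\colon X\to C$ over smooth projective curves, with effective
$\bQ$-divisors $B$ and $A$ such that:
\begin{itemize}
\item[(a)] $(X,B)$ is klt, and $K_X+B$ is the pull-back of an ample $\bQ$-divisor on $C$;
\item[(b)] $A$ is $\pi$-ample.
\end{itemize}
A \emph{stable limit} is the KSBA limit of a one-parameter family of pairs $(X,B+\epsilon A)$ with
$0<\epsilon\ll1$. By \cite[Theorems 1.12 and 1.14]{Bir22} it does not depend on $\epsilon$, and one
$\epsilon$ works for all pairs with given numerical invariants. The stable limits are therefore
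the points of a KSBA compactification. Three examples are:
\begin{itemize}
\item $B=\frac1nD+\epsilon_2F$ and $A=D$, which is the case of \cite{ISZ25};
\item $B=\frac1nD$ and $A=D+\lambda F$, for any rational ratio
$\lambda=\epsilon_2/\epsilon_1\ge0$;
\item $A=B=\frac1nD$ for a curve $D\subset\bP^1\times\bP^1$ of bidegree $(2n,m)$ with $m>2n$, which
is the analogue of Hacking's compactification \cite{Hac04}.
\end{itemize}

One surface plays a special role, namely the smooth affine surface
\[
U=\{y^2=s+xs^2\}\subset\bA^3 .
\]
Let $\oU\supset U$ be the normalization of $\bA^1_s\times\bP^1_x$ in $\bC(U)$. It is a
$\bP^1$-fibration over $\bA^1_s$ with a double fiber over $s=0$.

\begin{theorem}\label{thm:structure}
Let $(X_0,B_0+\epsilon A_0)$ be a stable limit. Then $\pi$ extends to a morphism $X_0\to C_0$ onto a
nodal curve, and $X_0$ is smooth outside its double locus.

More precisely, let $V$ be the normalization of a component of $X_0$, with conductor $\Gamma$.
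There are a finite morphism $\Sigma\to T$ of degree at most two between smooth curves, and a
normal surface $W$, projective over $\Sigma$, such that:
\begin{enumerate}
\item $V\smallsetminus\Gamma$ is an open subset of $W$;
\item $T$ is $\bA^1$ if $V$ maps to a smooth point of $C_0$, it is $\bG_m$ if $V$ maps to a node,
and otherwise it is a component of the smooth locus of $C_0$;
\item $W\to\Sigma$ is a $\bP^1$-bundle, except that over a ramification point of $\Sigma\to T$ it
may be formally isomorphic to $\oU\to\bA^1_s$ over $s=0$.
\end{enumerate}
\end{theorem}

We call $V$ \emph{vertical} if it maps to a point of $C_0$, and \emph{horizontal} otherwise.
The ampleness in (a) cannot be dropped: for curves of bidegree $(2n,2n)$, the quadric cone is a
limit.

\subsection*{Limits without marked fibers}
When $A=B$ we can list the components. Let
\[
P=\{(j,i)\in\bR^2:\ j\ge-1,\ |i|\le1\}
\]
be the anticanonical polyhedron of $\bA^1\times\bP^1$. A \emph{sector} $\tau$ is the intersection of
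$P$ with a two-dimensional rational convex cone bounded by two rays; the cone may be a
half-plane. Let $\sT_\tau$ be the toric surface with moment polyhedron $\tau$.

Put $z=y/s$. The ring $\bC[U]$ has the basis
\[
\vartheta_{i,l}=x^jz^\delta s^l,\qquad i=2j+\delta,\quad j\ge0,\quad\delta\in\{0,1\},\quad l\ge\delta .
\]
For rational $\kappa$ we define the \emph{dihedral surfaces}
\begin{align*}
\sD_\kappa&=\Proj\ \textstyle\bigoplus_{k\ge0}\langle\vartheta_{i,l}:\ i-\kappa l\le k,\ l\le k\rangle
&&(-1<\kappa<2),\\
\sD'_\kappa&=\Proj\ \textstyle\bigoplus_{k\ge0}\langle\vartheta_{i,l}:\ i-\kappa l\le k\rangle
&&(\kappa<0).
\end{align*}

\begin{theorem}\label{thm:list}
Suppose that $A=B$ and that $nB$ is integral. The normalization of a vertical component of a
stable limit is one of the following:
\begin{enumerate}
\item $\sT_\tau$, where $\tau$ is bounded and each of its two rays contains a nonzero lattice point
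of $nP$;
\item $\sD_\kappa$, where $n$ is even and the denominator of $\kappa$ is at most $n$;
\item $\sD'_\kappa$, where $n$ is even and the numerator of $|\kappa|$ is at most $n$.
\end{enumerate}
Conversely, for $n\ge2$ each of these surfaces occurs in a stable limit of smooth curves of
bidegree $(2n,m)$ on $\bP^1\times\bP^1$, for all large $m$. The local forms of the horizontal
components are listed in Proposition \ref{prop:horizontal}.
\end{theorem}

For instance, half-planes give all the weighted projective planes $\bP(1,\alpha,\beta)$ with
$\alpha,\beta\le n$ coprime. So for every $n$, the equidimensionality in
\cite[Theorem 1.1]{ISZ25} fails at $\epsilon_2=0$.

\subsection*{Fibers for every $n$}
Our third result classifies the fibers at which the boundary part of the canonical bundle formula
is less than one. For the limits of \cite{ISZ25} this holds at every smooth point of $C_0$, by
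\cite[Theorem 3.13]{ISZ25}.

\begin{theorem}\label{thm:fibers}
Let $B=\frac1nD+\Theta$ and $A=D+\Theta'$, where $D\ge0$ is integral and $\Theta,\Theta'\ge0$ are
supported on fibers. Let $p$ be a smooth point of $C_0$ such that no component of $X_0$ and no slc
center of $(X_0,B_0)$ maps to $p$. Let $b<1$ be the coefficient of $p$ in the boundary part of
$(X_0,\frac1nD_0)\to C_0$. Over $\widehat\cO_{C_0,p}=\bC[[x]]$, one of the following holds in suitable
coordinates.
\begin{enumerate}
\item $X_0=\bP^1_z$. There are coprime weights $\alpha\ge1$ for $x$ and $\beta\ge0$ for $z$ such that
$D_0$ has equation
\[
x^jz^i\prod_k(z^\alpha-c_kx^\beta)^{m_k}+(\text{terms of higher weight}),
\]
with the $c_k$ distinct and nonzero. With $d=i+\alpha\sum m_k$, we have $i,m_k\le n\le d\le2n$, and
$d>n$ if $\beta>0$. Here $b=\frac1n\big(j+(d-n)\frac\beta\alpha\big)$.
\item $X_0$ is the conic $\{uv=0\}$ or $\{u^2=xv^2\}$ in $\bP^2$, and $D_0$ is cut out by a form $G$
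of degree $n$. With $j=\ord_xG(0,0,1)$, we have $b=\frac jn$ or $b=\frac12+\frac jn$, respectively.
\end{enumerate}
Conversely, let $n\ge2$, and fix such an equation with $b<1$ and an integer $M$. For all large $m$,
the equation occurs modulo $x^M$ in a limit of smooth $(2n,m)$-curves which is stable for all small
$\epsilon_1>0$ and $\epsilon_2\ge0$.
\end{theorem}

We do not determine which collections of components occur together, nor which ones occur for a
given $m$. We prove no converse to Proposition \ref{prop:horizontal}.

\subsection*{Ruled models}
The proofs do not follow the steps of an MMP. They rest on three observations.
\begin{enumerate}
\item A component of $X_0$ is given by one disc, or by two conjugate discs, at which the binary
form defining $D$ has semistable reduction.
\item Locally over $T$ there is a model whose special fiber consists of this component alone. Its
class group has rank one, which forces it to contain $V\smallsetminus\Gamma$.
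\item Pluri-anticanonical sections of $(V,\Gamma)$ are then regular on $W$. This determines $V$ when
$A=B$.
\end{enumerate}

\subsection*{Prior and related works}
The idea of comparing a limit with a crepant $\bP^1$-bundle is taken from \cite{ISZ25}, and our ruled
models are a variant of theirs. Inchiostro and Zhao \cite{IZ25} give further lists of fibers for
$n=2$, without claiming that all of them occur. In \cite{IZ26} they construct proper moduli of flat
log Calabi--Yau fibrations over curves in every dimension. Their polarization again has a dominant
term pulled back from the base, so no vertical components appear. They point out that for
Birkar's stable minimal models \cite{Bir22}, the equidimensionality of the fibration and its
behavior over the nodes are not covered by the existing theory. These are the limits studied here.

For elliptic surfaces with a section, contracted components are described in
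\cite{LN02,AB21,Inc20,ABE22}. For $n=2$, the surfaces of Theorem \ref{thm:list} should be compared
with the pure and primed ADE surfaces of Alexeev and Thompson \cite{AT21}. We use Hacking's
description of log del Pezzo pairs \cite{Hac04} and the toric criterion of \cite{BMSZ18}; the two are
also combined in \cite{OD26}. For degenerations of ruled surfaces that need not preserve the ruling,
see \cite{DH21,Zun26}. Lemma \ref{lem:min} is standard, cf.\ \cite{Kol97,MN15}. The use of Euclid's
algorithm on the tree in \S\ref{sec:vertical} is classical, cf.\ \cite[Chapter II]{Ser80}.

\subsection*{Outline of the paper}
Section \ref{sec:forms} collects facts on binary forms and on the surface $U$. In Section
\ref{sec:ruled} we construct ruled models and prove Theorem \ref{thm:structure}. Section
\ref{sec:appl} classifies the components and the fibers. Section \ref{sec:examples} proves the
converse statements.

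\subsection*{Conventions}
\begin{enumerate}
\item We work over $\bC$ and put $R=\bC[[t]]$ and $K=\bC((t))$. For singularities of pairs and for
adjunction we follow \cite{Kol13}.
\item A curve of bidegree $(2n,m)$ has degree $2n$ on the fibers of $\pi$.
\item For a rational $N$-canonical form $\omega$ and a divisorial valuation $\xi=c\cdot\ord_E$, we put
$\ld_\omega(\xi)=c(1+\frac1N\ord_E\omega)$. If $\dv\omega=-N\Delta$, this is the log discrepancy with
respect to $\Delta$. An \emph{lc place} of $\omega$ is a $\xi$ with $\ld_\omega(\xi)=0$, taken up to scaling.
\end{enumerate}

\section{Binary forms over valued fields}\label{sec:forms}

\subsection{Discs}
Let $L$ be a complete discretely valued field of residue characteristic zero, and extend its
valuation $\val$ to $\overline L$. The \emph{disc} with center $c\in\overline L$ and \emph{depth}
$\gamma\in\bQ$ is $\bD(c,\gamma)=\{z:\val(z-c)\ge\gamma\}$. We identify it with the valuation
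\[
\textstyle\sum a_i(z-c)^i\ \longmapsto\ \min_i(\val a_i+i\gamma).
\]
The discs form a tree which does not depend on the coordinate $z$. The points of
$\bP^1(\overline L)$ are ends of this tree. The Galois orbits of discs correspond to the extensions of
$\val$ to $L(z)$ with transcendental residue extension.

A disc containing finitely many points contains their mean. Hence a Galois-invariant disc has a
center in $L$. An invariant disc of integer depth is called a \emph{vertex}. The vertices are the
special fibers of the $\bP^1$-bundles over the valuation ring of $L$.

Let $f\in L[z]$ be nonzero of degree at most $2n$. We regard it as a binary form with $2n$ roots in
$\bP^1(\overline L)$, and assume that no root has multiplicity greater than $n$. For
$\zeta=\bD(c,\gamma)$ put
\[
\psi_f(\zeta)=\gamma-\tfrac1n\zeta(f),
\]
and let $\Min(f)$ be the set of discs at which $\psi_f$ is minimal.

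\begin{lemma}\label{lem:min}
\begin{enumerate}
\item A disc lies in $\Min(f)$ if and only if no direction at it contains more than $n$ roots. The
set $\Min(f)$ is a nonempty segment, possibly a point. At an interior point, the two directions
along it contain $n$ roots each. It is unbounded exactly towards the roots of multiplicity $n$.
\item If $f=f_n\prod_{i=1}^n(z-r_i)$, then $\Min(f)$ consists of the discs containing all the $r_i$,
and $\min\psi_f=-\frac1n\val f_n$.
\item We have $\min\psi_f=-\min_I\frac{\val I(f)}{n\deg I}$, where $I$ runs over the homogeneous
$\mathrm{SL}_2$-invariants of any one sufficiently divisible degree.
\item Let $L$ be the completion of a function field $\bC(S)$ at a divisorial valuation $w$, and let
$f\in\bC(S)[z]$. If $\eta$ is an $N$-canonical form on $S$ and $\omega=\eta\,dz^N/f^{N/n}$, then
$\ld_\omega(\zeta)=\ld_\eta(w)+\psi_f(\zeta)$.
\end{enumerate}
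\end{lemma}

\begin{proof}
The slope of $\psi_f$ in a direction containing $k$ roots is $1-k/n$. So $\psi_f$ is convex, and
(1) and (2) follow.

Choose $\lambda,\mu\in\overline L$ with $\val\lambda=\gamma$ and $\val\mu=\zeta(f)$. The form
$f_\zeta=f(c+\lambda z)/\mu$ is integral, so
\[
0\le\val I(f_\zeta)=n\deg I\cdot\psi_f(\zeta)+\val I(f).
\]
Equality holds for some $I$ exactly when the reduction of $f_\zeta$ is GIT-semistable, that is, when it
has no root of multiplicity greater than $n$. This gives (3).

Log discrepancies of forms do not change under finite field extensions. So in (4) we may assume
that $\zeta$ is a vertex, and then the formula is clear.
\end{proof}

\subsection{The surface $U$}\label{sec:U}
Put $q=1/s$, so that $q=z^2-x$. Then $U$ is the complement of the bisection $\{q=0\}$ in
$\bA^1_x\times\bP^1_z$, and $\partial:=q\,\partial_z\wedge\partial_q$ trivializes $-K_U$. For
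$\kappa\le2$, let $\xi_\kappa$ be the monomial valuation in $(z,q)$ with $\xi_\kappa(z)=-1$ and
$\xi_\kappa(q)=-\kappa$. We will use the following facts.
\begin{itemize}
\item[(U1)] For $h=\sum c_{i,l}\vartheta_{i,l}$ we have
$-\xi_\kappa(h)=\max\{i-\kappa l:c_{i,l}\neq0\}$. The order of the pole of $h$ along $\{q=0\}$ is
$\max\{l:c_{i,l}\neq0\}$. Indeed, for $\kappa<2$ and along $\{q=0\}$ the leading terms $z^is^l$ of the
basis elements are distinct. The case $\kappa=2$ follows by continuity.
\item[(U2)] We have $U\smallsetminus\{s=0\}=\bG_{m,s}\times\bA^1_z$. Since $z=\pm\sqrt{s^{-1}+x}$, the
fiber over $s=0$ is the orbit of discs $\bD(\pm s^{-1/2},\frac12)$. The discs containing both of
these are the $\xi_\kappa$ with $0<\kappa\le2$. The curve $\oU\smallsetminus U$ is the section $\xi_0$.
\item[(U3)] For $\phi\in s\bC[s]$, the map $(s,z)\mapsto(s,z+\phi)$ is an automorphism of $U$. It sends
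$y$ to $y+s\phi$ and $x$ to $x+2y\phi/s+\phi^2$.
\end{itemize}

\section{Ruled models for stable limits}\label{sec:ruled}

\begin{setup}\label{setup}
Let $(X,B)\to C$ and $A$ satisfy (a) and (b) over $K$, and assume that they come from a family over a
pointed algebraic curve. Choose $n$ such that $D=nB$ is integral. By \cite[Theorem 1.14]{Bir22},
after a finite base change there is a normal projective extension $\cX$ over $R$ with the following
property. For all small $\epsilon>0$, the pair $(\cX,\cB+\epsilon\cA+X_0)$ is lc and
$K_\cX+\cB+\epsilon\cA$ is ample. Here $\cB$, $\cA$ and $\cD$ denote closures.

The nef divisor $K_\cX+\cB$ is semiample by abundance for threefolds \cite{KMM94}. It defines a
morphism $\pi\colon\cX\to\cC$ onto a normal model of $C$. Locally on $\cC$ we fix an $N$-canonical form
$\Omega$ with divisor $-N(\cB+X_0)$, where $n\mid N$. We write
\[
\Omega=\eta\,dz^N/f^{N/n},
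\]
where $f\in K(C)[z]$ is an equation of $D$ and $\eta$ is a rational $N$-canonical form on $\cC$.
\end{setup}

\subsection{The base curve}

\begin{lemma}\label{lem:base}
The curve $C_0$ is nodal. Let $\nu$ be an lc place of $\Omega$, and let $w$ be its restriction to
$K(C)$. Then $w$ is divisorial. Over its completion, $\nu$ is an orbit of at most two discs in
$\Min(f)$, and every disc in $\Min(f)$ gives an lc place. If $w$ is centered at a node, then it is an
lc place of $(\cC,C_0)$.
\end{lemma}

\begin{proof}
Take $N$ sufficiently divisible, and put $\eta_I=\eta/I(f)$ for the invariants $I$ of degree $N/n$
with $I(f)\ne0$. By Lemma \ref{lem:min}, every divisorial valuation $w$ over $\cC$ satisfies
\begin{equation}\label{eq:cbf}
\min_{\nu|w}\ld_\Omega(\nu)=\max_I\ld_{\eta_I}(w).
\end{equation}
The left side is nonnegative. It is at most $1$ for a curve on $\cC$, and it is $0$ for a component of
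$C_0$. Hence, for general $I$, the divisor $\Delta=-\frac1N\dv\eta_I$ satisfies $\Delta\ge C_0$, and
$(\cC,\Delta)$ is lc by Bertini's theorem. Since $C_0$ is Cartier, it is nodal, and $\Delta=C_0$ near
each node.

An lc place $\nu$ has $\nu(t)>0$, because $(X,B)$ is klt. By Abhyankar's inequality, $w$ is divisorial
and the residue extension of $\nu$ over $w$ is transcendental. The remaining claims follow from
Lemma \ref{lem:min}(4) and \eqref{eq:cbf}, since the Galois group acts on the bounded segment $\Min(f)$
through a group of order at most two.
\end{proof}

Fix a component of $X_0$, with normalization $V$, conductor $\Gamma$ and valuation $\nu$. Let
$\omega$ be the residue of $\Omega$ along it, so that $\dv\omega=-N(\Gamma+B_V)$. Since $X_0$ is $S_2$,
the surface $V^\circ=V\smallsetminus\Gamma$ is open in $X_0$. Thus $\cX^\circ=X\cup V^\circ$ is open in
$\cX$.

The value groups of $\nu$ and $w$ are generated by $\nu(t)=1$. We define a smooth model $\cC_w$ of
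$C$, whose special fiber $T$ is the divisor $w$, and a morphism $\cX^\circ\to\cC_w$.
\begin{itemize}
\item Suppose that $V$ is vertical over $p$. Extract $w$ from $\cC$ and remove the strict transform
of $C_0$. If $p$ is smooth, then $w$ is obtained by blowing up smooth points of the special fiber.
So $\cC_w$ is obtained by adjoining $x/t^\alpha$ for a suitable coordinate $x$, and $T=\bA^1$. If $p$ is
a node $xy=t^r$, then $w$ is monomial by Lemma \ref{lem:base}. We adjoin $x/t^\alpha$ and
$y/t^{r-\alpha}$, and $T=\bG_m$. In both cases $\cC_w$ is affine over $\cC$, and its functions are regular
on $\cX^\circ$ by normality.
\item Suppose that $V$ is horizontal. Remove from $\cC$ the nodes and the other components of $C_0$.
No point of $V^\circ$ lies over a node. Indeed, \'etale locally both branches of $C_0$ are
$\bQ$-Cartier, so a point over the node lies on a component of the preimage of each branch. The
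only branch of $X_0$ through a point of $V^\circ$ cannot map into both.
\end{itemize}

Let $\Sigma$ be the normalization of $T$ in $\bC(V)$. If $\nu$ is a single disc, then it is a vertex
and $\Sigma=T$. Otherwise $\nu$ splits over a quadratic extension of the completion of $K(C)$. This
extension is unramified, because $\nu(t)$ generates the value group. So $\Sigma\to T$ has degree
two. If $c,c'$ are conjugate centers of the two discs, then their midpoint $\bD(c,\val(c-c'))$ is a
vertex in the interior of $\Min(f)$.

\begin{lemma}\label{lem:bundle}
Every vertex in $\Min(f)$ is the special fiber $Y_0$ of a $\bP^1$-bundle $\cY\to\cC_w$ extending $X$.
The pair $(\cY,\cB+Y_0)$ is lc, and its log discrepancies are given by $\ld_\Omega$. The same holds over
the completed local rings of $\cC_w$. Near a smooth point of $C_0$ we may take $N=n$.
\end{lemma}

\begin{proof}
Write $X$ as the projectivization of a vector bundle. The vertex extends this bundle over the
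generic point of $T$. Its reflexive extension to the regular surface $\cC_w$ is locally free. Since
$Y_0$ is an lc place, $\Omega$ has divisor $-N(\cB+Y_0)$ on $\cY$. So locally $\Omega$ is a unit times
a power of $(dx\,dz\,dt/t)^n/f$, where $f$ is the equation of $\cD$ in $\cY$. Applying this to a
horizontal component gives the last claim.
\end{proof}

\subsection{The ruled model of a component}
Fix a point $e\in\Sigma$, and let $\cO=R[[x]]$ be the completed local ring of $\cC_w$ at its image. The
pull-back of $X$ is $\bP^1_{\cO[1/t]}$. The point $e$ determines an extension $\nu_e$ of $\nu$ to this
scheme. Over $\bC((x))((t))$, the valuation $\nu_e$ is a vertex if $\Sigma\to T$ is unramified at $e$,
and an orbit of two discs otherwise.

\begin{defn}
A \emph{ruled model} at $e$ is a normal projective $\cO$-scheme $\cZ$ extending $\bP^1_{\cO[1/t]}$,
such that $Z_0=\{t=0\}$ is the prime divisor $\nu_e$. We write $W_e$ for the normalization of $Z_0$.
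\end{defn}

\begin{lemma}\label{lem:open}
Let $\cZ$ be a ruled model. Let $\cX'$ be a normal separated $\cO$-scheme of finite type, birational to
$\cZ$, such that every prime divisor of $\cX'$ is a divisor on $\cZ$. Then
$\cX'\dashrightarrow\cZ$ is an open immersion.
\end{lemma}

\begin{proof}
Since $Z_0$ is prime and principal, $\Cl(\cZ)=\Cl(\bP^1_{\cO[1/t]})=\bZ$. So $\cZ$ is $\bQ$-factorial, and
every divisor of positive degree is ample. Let $\cX''\subset\cX'$ be a nonempty affine open subset,
and let $\Delta$ be the sum of the finitely many prime divisors of $\cZ$ that do not appear on $\cX''$.
The generic fiber of $\cX''$ over $\cO$ is affine, so $\Delta$ has positive degree. Then $\cX''$ and
$\cZ\smallsetminus\Delta$ are normal affine schemes with the same prime divisors, so they coincide.
The map is thus a birational local isomorphism from a separated scheme.
\end{proof}

To construct ruled models at ramification points we need to approximate $\nu_e$.

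\begin{lemma}\label{lem:approx}
Let $f\in R[[z,q]]$ satisfy $f\equiv(\mathrm{unit})\,z^mq^n$ modulo $(t,q^{n+1})$, with $m\le n$. Let
$\nu$ be an lc place of $\frac1n\dv f+\dv t$ with center $\{t=q=0\}$, whose value group is generated
by $\nu(t)=1$. After subtracting an element of $tR[[z]]$ from $q$, one of the following holds:
\begin{enumerate}
\item $\nu$ is monomial in $(q,t)$;
\item $m=n$, and $\nu$ is a disc $\bD(\phi,\gamma)$ in the $q$-line over $\bC((z))((t))$. The leading term
of $\phi$ is $\phi_\alpha t^\alpha$, where $0<\alpha<\gamma$ and $\phi_\alpha\in\bC((z))$ has a simple pole.
Moreover $f|_{q=0}$ is $t^{n\alpha}$ times a unit of $R[[z]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weierstrass preparation over $\bC((z))[[t]]$, the series $f$ has $n$ roots $q=r_i$ of positive
valuation. As in Lemma \ref{lem:min}(2), $\nu$ is a disc containing all of them. So
$\nu=\bD(\phi,\gamma)$, where $\phi=\sum_{i\ge1}\phi_it^i$ is their mean and $\gamma$ is an integer.

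If $\phi_i\in\bC[[z]]$ for all $i<\gamma$, we subtract these terms and get (1). Otherwise let
$\alpha<\gamma$ be the first index for which $\phi_\alpha$ has a pole, and subtract the earlier terms. Then
\[
f|_{q=0}\equiv(\mathrm{unit})\,t^{n\alpha}z^m\phi_\alpha^n\mod t^{n\alpha+1}.
\]
The left side lies in $R[[z]]$ and $m\le n$, which gives (2).
\end{proof}

\begin{prop}\label{prop:ruled}
A ruled model exists at every $e\in\Sigma$. Either $W_e$ is a $\bP^1$-bundle over
$\widehat\cO_{\Sigma,e}$, or $e$ is a ramification point and $W_e\cong\oU\times_{\bA^1}\Spec\bC[[s]]$.

In the second case, the section $\xi_0$ lies over the non-normal locus of $Z_0$ and is an lc place
of $\omega$. The lc places of $\omega$ over $e$ are then the $\xi_\kappa$ with $0<\kappa\le2$.
\end{prop}

\begin{proof}
If $\nu_e$ is a vertex, use Lemma \ref{lem:bundle}. Assume that it is an orbit of two discs.

\textbf{Step 1.} We approximate $\nu_e$ on the bundle $\cY$ of the midpoint.

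Let $[u:v]$ be coordinates on $\cY$, with $z=u/v$, and let $f$ be the equation of $\cD$. By Lemma
\ref{lem:min}(1), $f\equiv(\mathrm{unit})\,x^jQ^n$ modulo $t$, where $Q$ is a primitive quadratic form
that is irreducible over $\bC((x))$. The pair $(Y_0,\frac1nD_0)$ is lc, so the unibranch curve $\{Q=0\}$
is smooth. We may assume that $Q=u^2-xv^2$. Put $q=z^2-x$. Adjunction to $\{Q=0\}$ gives $2j\le n$, so
Lemma \ref{lem:approx} applies with $m=2j$.

By Weierstrass preparation, the modified divisor $\{q=0\}$ is defined by a monic quadratic
polynomial in $z$ over $\cO$. After changing $z$ and $x$ by multiples of $t$, this polynomial is again
$z^2-x$. The change multiplies $q$ by a unit congruent to $1$ modulo $t$, so it preserves both
alternatives of the lemma.

In alternative (1), let $\gamma=\nu_e(q)$ and take
\begin{equation}\label{eq:conic}
\cZ=\{Q(u,v)=t^\gamma q'\}\subset\bP(1,1,2)_\cO ,
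\end{equation}
where $q'$ has weight two. Then $W_e$ is a $\bP^1$-bundle over $\bC[[z]]$. From now on we assume
alternative (2).

\textbf{Step 2.} We construct $\cZ$.

The forms $f$ and $Q$ have no common zero where $t\ne0$. So
\[
h=t^{n(\alpha-\gamma)}f/q^n
\]
defines a finite endomorphism of $\bP^1_{\cO[1/t]}$ of degree $2n$. The residue field of $\nu_e$ is
$\bC((z))(Y)$, where $Y$ is the residue of $z^2(q-\phi)/t^\gamma$. The residue of $q/t^\alpha$ is
$\phi_\alpha$. Since $m=n$ and $\phi_\alpha$ has a simple pole, the residue of $h$ is a unit of $\bC[[z]]$
times a monic polynomial $G\in\bC((z))[Y]$ of degree $n$.

Let $\cZ$ be the normalization of the $h$-line $\bP^1_\cO$ in the function field of $\cY$. The valuation
$\nu_e$ has residue degree $2n$ over the divisor $\{t=0\}$ of the $h$-line. So it is the only valuation
above that divisor, and $\cZ$ is a ruled model.

\textbf{Step 3.} We apply adjunction on $\cZ$.

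The form $\theta=t^{\alpha-\gamma}dx\wedge dz/q$ restricts to
\[
\bar\theta=(\mathrm{unit})\,\frac{dz}{z}\wedge dY
\]
along $Z_0$. Hence it generates the relative canonical sheaf of $\cZ$ over $R$ on $\{h\neq\infty\}$.

Since $W_e$ is finite over the $h$-line, the components $E$ of its closed fiber correspond to the
orbits of discs $\zeta$, in the $Y$-line over $\bC((z))$, that contain a root of $G$ and satisfy
$\zeta(G)=0$. Let $\gamma_E$ be the depth of $\zeta$, and let $m_E=\ord_Ez$. Then
$\ord_E\bar\theta=m_E\gamma_E-1$, and this number is minus the coefficient of $E$ in the different.
By \cite[Proposition 4.5]{Kol13},
\begin{equation}\label{eq:diff}
m_E\gamma_E\le1,
\end{equation}
with equality only if $\cZ$ is regular at the image of the generic point of $E$.

\textbf{Step 4.} We determine the closed fiber of $W_e$.

Translate $Y$ so that the roots of $G$ have mean zero. If they are all integral, the only disc
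$\zeta$ is $\bD(0,0)$, and $W_e$ is a $\bP^1$-bundle.

Otherwise let $-\lambda<0$ be the least valuation of a root. Since the mean is zero, at least two
directions at $\bD(0,-\lambda)$, other than that of $0$, contain roots. One of them contains $k\le n/2$
roots. Take a disc $\zeta$ as in Step 3 in this direction. Since $\zeta(Y)=-\lambda$, we have
$m_E\lambda\in\bZ$, so \eqref{eq:diff} gives $\lambda\ge1/m_E\ge\gamma_E$. On the other hand,
\[
0=\zeta(G)\le k\gamma_E-(n-k)\lambda .
\]
It follows that $k=n/2$, that $\gamma_E=\lambda=1/m_E$, and that $\zeta$ contains all $k$ roots. The same
argument applies to the second direction, and there is no third one. The Galois orbit of such a
direction has $m_E$ elements, so $m_E\le2$.

Equality holds in \eqref{eq:diff}, so $\cZ$ is regular at the image of the generic point of $E$. On
$\{h\ne\infty\}$ the divisor of $t^\alpha/q$ is twice the closure of $\{z=\infty\}$. This function
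restricts to a unit times $z$. Therefore $m_E$ is even, and $m_E=2$.

The closed fiber is thus the orbit $\bD(\pm cz^{-1/2},\frac12)$ for some $c\in\bC^*$. By (U2), $W_e$ is the
base change of $\oU$, with $(z,Y/c)$ in place of $(s,z)$. The form $\omega$ is a unit times
$\bar\theta^N/G^{N/n}$, so Lemma \ref{lem:min} gives its lc places.

Finally, the fiber of $Z_0$ over $\bC((x))$ is geometrically connected, while its normalization is not.
It is normal where $h\ne\infty$, because $\bar\theta$ has no pole there. So it is not normal at $\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The curve $C_0$ is nodal by Lemma \ref{lem:base}, and $\Sigma\to T$ was constructed above. The special
fiber of $\cX^\circ\times_{\cC_w}\Spec\cO$ is a disjoint union of one or two pieces, indexed by the points
$e\in\Sigma$ over the closed point. Keep only the piece of $e$. By Lemma \ref{lem:open}, the resulting
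scheme is open in the ruled model $\cZ$. Hence $V^\circ\times_\Sigma\Spec\widehat\cO_{\Sigma,e}$ is open in
the normal locus of $Z_0$. This locus is open in $W_e$, and it is regular by Proposition
\ref{prop:ruled}. So $V^\circ$ is smooth.

For all but finitely many $e$, the surface $W_e$ agrees with any fixed projective model of $V^\circ$ over
$\Sigma$. So the $W_e$ glue to the required surface $W$.
\end{proof}

\section{Applications to explicit KSBA moduli spaces}\label{sec:appl}

Until \S\ref{sec:fibers} we assume that $A=B$. Then $-K_\cX$ is ample over $\cC$, and $-(K_V+\Gamma)$ is
ample over $C_0$. Since $(V,\Gamma+(1+\epsilon)B_V)$ is lc, the lc places of $\omega$ are those of
$(V,\Gamma)$, and $B_V$ contains none of their centers. We call them simply \emph{places}. A curve of $W$
is \emph{missing} if it does not meet $V^\circ$. A curve of $W$ which is a place is missing.

\subsection{Anticanonical sections}
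For a horizontal component, the next two statements are local over $\Sigma$.

\begin{lemma}\label{lem:sections}
A rational section $\sigma$ of $-kK_V$ is a section of $-k(K_V+\Gamma)$ if and only if it is regular on
$W$ and $\xi(\sigma^N\omega^k)\ge0$ for every place $\xi$.

If $\sigma=h\,(\partial_a\wedge\partial_b)^k$ and the place $\xi$ is monomial in $(a,b)$, the inequality
reads $\xi(h)\ge k\,\xi(ab)$.
\end{lemma}

\begin{proof}
The conditions are sufficient, because $V^\circ\subset W$ and the components of $\Gamma$ are places.
Conversely, let $\sigma$ be a section. The function $\sigma^N\omega^k$ is regular outside $B_V$, which gives
the inequalities.

For $k$ sufficiently divisible, $-kK_\cX$ is generated by its sections over an affine open subset of
$\cC$. These sections are regular in codimension one on each ruled model, hence regular. By
adjunction their restrictions are regular on $W$. These restrictions generate $-k(K_V+\Gamma)$. So
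along any divisor over $V$, the order of a section of $-k(K_V+\Gamma)$ is at least the least of their
orders. Apply this to a power of $\sigma$.
\end{proof}

\begin{corollary}\label{cor:missing}
\begin{enumerate}
\item Let $(a,b)$ be coordinates on an open subset $\bA^2\subset W$, or on a chart $\Spec\bC[[b]][a]$ of
some $W_e$. If the monomial valuation with $\xi(a)=-1$ and $\xi(b)=\lambda\ge1$ is a place, then the
curve $\{b=0\}$ is missing.
\item Suppose that $W$ contains $U$, or that $W_e$ is the base change of $\oU$. If $\xi_\kappa$ is a place
for all $\kappa\in[\kappa_0,2]$, then no $\xi_\kappa$ with $\kappa_0<\kappa\le2$ is a curve on $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), let $h\,(\partial_a\wedge\partial_b)^k$ be a section. A monomial $a^i$ of $h$ satisfies
$-i\ge k(\lambda-1)$, so $h(a,0)$ is constant.

In (2), let $h\,\partial^k$ be a section. By (U1), its terms $\vartheta_{i,l}$ satisfy $i-\kappa_0l\le k$.
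So $i-\kappa l=k$ is possible only for $(i,l)=(k,0)$.

In both cases the sections of each degree restrict to a space of dimension at most one on the
curve in question. By ampleness, it is not a curve on $V$.
\end{proof}

\subsection{Horizontal components}
Let $\oS$ be the smooth projective model of $\Sigma$.

\begin{prop}\label{prop:horizontal}
Let $V$ be horizontal. Over the completed local ring $\bC[[x]]$ of any point of $\oS$, the morphism
$V\to\oS$ is one of the following:
\begin{enumerate}
\item a $\bP^1$-bundle, or $\sT_\tau\to\bA^1$ at the origin, for an unbounded sector $\tau$;
\item $\oU\to\bA^1$ at the origin;
\item the model of $\bP^1_z$ whose closed fiber is the single monomial valuation in $(z,z^2-x)$ with
weights $(1,\kappa)$, for some rational $\kappa>2$.
\end{enumerate}
\end{prop}

\begin{proof}
Each component of the closed fiber is a place or the fiber of $W$. If there is no place over the
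point, then $V=W$ there. The same holds if $W$ is given by $\oU$, by Proposition \ref{prop:ruled} and
Corollary \ref{cor:missing}(2). In the remaining cases, the places over the point are given by the
segment $I=\Min(g)$, where $g$ is the equation of $n(\Gamma+B_V)$ on the generic fiber.

Suppose first that the fiber $\zeta_0=\bD(0,0)$ of $W$ meets $V^\circ$. Write $\omega=(dx\,dz)^n/g$ with
$g\in\bC[[x]][z]$, and let $\xi$ be the point of $I$ nearest to $\zeta_0$. It is Galois-invariant. Assume
that $\xi\neq\zeta_0$ is interior to $I$. In suitable coordinates $\xi=\bD(0,\gamma)$ with $\gamma>0$, and
$\xi$ contains all $2n$ roots. Then $n(1+\gamma)=\xi(g)\ge2n\gamma$, so $\gamma\le1$. Corollary
\ref{cor:missing}(1), with $(a,b)=(1/z,x)$, shows that $\zeta_0$ is missing, a contradiction.

So $I\cup[\zeta_0,\xi]$ is a segment. The Galois group fixes it pointwise, since it fixes every direction
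at $\zeta_0$. After a change of coordinates over $\bC[[x]]$, this segment lies on the path from $0$ to
$\infty$. Then $(V,\Gamma)$ is toric. Its anticanonical polyhedron is cut out of $P$ by the half-planes
through the origin that correspond to $\Gamma$. This is case (1).

Suppose now that all components of the fiber are places. If the Galois group fixes $I$ pointwise,
choose $z$ over $\bC((x))$ so that $I$ lies on the path from $0$ to $\infty$ and contains $\bD(0,\gamma)$ with
$0\le\gamma<1$. Again $(V,\Gamma)$ is toric. Its polyhedron is the intersection of a cone with
$\{|i|\le1\}$, and $j+\gamma i\ge0$ on it. So it is a sector of $P$.

Otherwise the ends of $I$ are conjugate, with centers $\phi_0\pm\phi_1\sqrt x$. After an affine change
of $z$ the centers are $\pm\sqrt x$. The divisor $B_V$ is horizontal, and all its roots lie beyond the ends
of $I$. It meets every component of the fiber and contains no center of a place. So the fiber
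consists of the orbit of the ends alone. This is case (3).
\end{proof}

\subsection{Vertical components}\label{sec:vertical}
We use two known results on a projective lc surface pair $(V,\Gamma)$ with $\Gamma\neq0$ reduced.
\begin{itemize}
\item[(H)] If $-(K_V+\Gamma)$ is ample, then $\Gamma$ is one rational curve, or two meeting at one point.
The pair is plt outside at most one point, which is the node of $\Gamma$ or a dihedral singularity on
$\Gamma$ \cite[\S5]{Hac04}.
\item[(T)] If $(V,\Gamma+B_V)$ is lc and Calabi--Yau, and the sum of the coefficients of $\Gamma+B_V$
exceeds $\operatorname{rk}\Cl(V)+1$, then $V$ is toric and $\Gamma$ is torus-invariant
\cite[Theorem 1.2]{BMSZ18}.
\end{itemize}
By (H), a vertical component $V$ is rational and $\bQ$-factorial. Its places form a segment, and those
on a given log resolution form a connected curve. Each component of $\Gamma$ is an end of this segment.

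\begin{prop}\label{prop:vertical}
The normalization $V$ of a vertical component is one of the surfaces listed in Theorem
\ref{thm:list}.
\end{prop}

\begin{proof}
Let $\mu$ be the number of missing curves, and let $\#\Gamma$ be the number of components of $\Gamma$.

\textbf{Step 1.} We reduce to the case $\Sigma=\bA^1$ and $\mu\le1$.

We have $\oS=\bP^1$, and the fibers of $W\to\Sigma$ are irreducible. Comparing class groups and units of
$V$, $V^\circ$ and $W$ gives
\[
\rho(V)=\#\Gamma+2-\#(\oS\smallsetminus\Sigma)-\mu .
\]
If $\#(\oS\smallsetminus\Sigma)+\mu\ge3$, then $\#\Gamma=2$ and $\rho(V)=1$. Since $B_V\neq0$, the pair
$(V,\Gamma)$ is then toric by (T).

A component of $\Gamma$ lies over each point of $\oS\smallsetminus\Sigma$, because a birational morphism
cannot contract a whole fiber. If there are two such points, connectedness gives a place
dominating $\Sigma$. Then $\mu\ge1$, and we are in the previous case.

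So we may assume that $\Sigma=\bA^1$ and $\mu\le1$. Then $V$ lies over a smooth point of $C_0$, and we take
$N=n$. There is at most one ramification point, so $W$ is $\bA^1_x\times\bP^1_z$ or has one fiber of
type $\oU$.

In the latter case $W\cong\oU$. Indeed, away from that fiber the complement of the section $\xi_0$ is
$\bG_m\times\bA^1$. An affine change of the fiber coordinate over $\bC[s^{\pm1}]$ brings the two discs of the
remaining fiber to the form in (U2). We treat this case in Step 5. In Steps 2--4 we have
$W=\bA^1\times\bP^1$ and $\omega=(dx\,dz)^n/g$, where $g\in\bC[x,z]$ by Lemma \ref{lem:sections}.

We will use the following remark. Suppose that $V^\circ$ is open in a toric surface and that all
places are monomial. Then some complete toric surface contains all the curves of $V$. It maps to $V$
by a birational morphism, which contracts only invariant curves. So $(V,\Gamma)$ is toric.

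\textbf{Step 2.} Suppose that some place dominates $\bA^1$.

A section of degree $k$ vanishes to order $k$ along every such place. By ampleness there is only one,
and it is a section of $W\to\bA^1$. We take it to be $\{z=\infty\}$. Then no curve of $\bA^2_{x,z}$ is
missing.

Write $g=g_n(x)\prod_{i=1}^n(z-r_i)$. By Lemma \ref{lem:min}, there are places over a point of $\bP^1$
exactly when $dx^n/g_n$ has a pole of order $n$ there. They are the discs containing all the $r_i$. Thus
$\deg g_n=n$. If there are places over a finite point, we may assume that $g_n=x^n$.

Subtract a polynomial from $z$ so that the mean $\phi\in\bC(x)$ of the $r_i$ vanishes at $\infty$, say to order
$\lambda\ge1$. Suppose that a place over $\infty$ does not contain $0$. Then all the $r_i$ have valuation
$\lambda$, so $\bD(0,\lambda)$ is a place. By Corollary \ref{cor:missing}(1), $\{z=0\}$ is missing.

Suppose that a place over $0$ does not contain $0$. Then $\phi$ is a nonzero element of
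$x^{-1}\bC[x^{-1}]$, and all the $r_i$ have a pole of the same order as $\phi$. This order is one, because
$g(x,0)$ is a polynomial. So $\bD(0,-1)$ is a place, and $\{x=0\}$ is missing.

Both conclusions are impossible. Hence all places are monomial, and $(V,\Gamma)$ is toric.

\textbf{Step 3.} Suppose that no place dominates $\bA^1$.

By connectedness, all places lie over $\infty$. They are given by the bounded segment
$I=\Min(g)=[\zeta_1,\zeta_2]$ over $L=\bC((1/x))$. We use the following \emph{Euclidean step} on a disc
$\bD(\phi,\gamma)$ with $\phi\in L$. Subtract the polynomial part of $\phi$, so that $\lambda=\val\phi\ge1$. If
$\lambda\le\gamma$, the inversion $z\mapsto1/z$ turns the disc into $\bD(1/\phi,\gamma-2\lambda)$. Since the depth
drops by at least two, this can be repeated only finitely often.

In this step we assume that the Galois group fixes $I$ pointwise. The group
$\mathrm{PGL}_2(\bC[x])$ acts transitively on $\bP^1(\bC(x))$, which is dense in $\bP^1(L)$. So we may assume
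that $\zeta_i=\bD(\phi,\gamma_i)$ with $\phi\in L$ and $\gamma_1\le\gamma_2$. After Euclidean steps we have
$\lambda>\gamma_1$. If $\lambda\ge\gamma_2$, all places are monomial and $(V,\Gamma)$ is toric.

Otherwise $\xi=\bD(0,\lambda)$ is interior to $I$. Up to a constant, the initial form of $g$ at $\xi$ is
$x^j(z-cx^{-\lambda})^n$ with $c\ne0$. Since $\xi$ is a place, $j=n$. Since $g$ is a polynomial,
$\lambda=1$. By Corollary \ref{cor:missing}(1), $\{z=0\}$ is the missing curve. Its complement is a plane with
coordinates
\[
a=1/z,\qquad b=a-\ell(x),
\]
where $\ell$ is the polynomial part of $1/\phi$, which has degree one.

The places in $[\zeta_1,\xi]$ are monomial in $(x,a)$, with $\val a\ge\val x$. So they are monomial in
$(a,b)$. In the coordinate $b$, the places in $[\xi,\zeta_2]$ are discs of depth at least $-1$, with a common
center of valuation $\lambda'\ge1$. If one of them did not contain $0$, then $\bD(0,\lambda')$ would be a
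place, and $\{b=0\}$ would be a second missing curve. So these places are monomial in $(x,b)$, hence in
$(a,b)$. Again $(V,\Gamma)$ is toric.

\textbf{Step 4.} Suppose that the Galois group exchanges $\zeta_1\neq\zeta_2$.

After Euclidean steps and possibly an inversion, the midpoint is $\bD(0,-\gamma)$ with $\gamma\ge0$. Two
directions at it form a Galois orbit, so $2\gamma$ is odd. Up to a constant, the initial form of $g$ is
$x^j(z^2-cx^{2\gamma})^n$. Since the midpoint is a place, $j=n(1-\gamma)$. Hence $\gamma=\frac12$ and $n$ is even.
Rescale so that $c=1$, and put $q=z^2-x$. The midpoint is then $\xi_2$, with initial form
$(z^2-q)^{n/2}q^n$.

The function $z$ has a pole at every place. So we can apply Lemma \ref{lem:min} to the $q$-line over
$\bC((1/z))$. The places form a segment from $\xi_2$ to a disc $\bD(\phi,-\kappa)$, with $\kappa<2$ and
$\val\phi\ge-1$. By translating $z$ and $x$ we can subtract any linear polynomial in $z$ from $q$. So we may
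assume that $\val\phi\ge1$.

If $\kappa>-1$, the places are the $\xi_{\kappa'}$ with $\kappa\le\kappa'\le2$. Lemma \ref{lem:sections} and (U1)
then give $V=\sD_\kappa$. If $\kappa\le-1$, then $\xi_{\kappa'}$ is a place for $-1\le\kappa'\le2$, and $\{q=0\}$ is
the missing curve.

\textbf{Step 5.} We treat the last case of Step 4 together with the case $W=\oU$.

In both cases $V^\circ\subset U\subset W$, and no curve of $U$ is missing. The $\xi_\kappa$ with $0\le\kappa\le2$ are
places, and $\xi_2$ is an end of the segment of places. By Corollary \ref{cor:missing}(2), $\xi_2$ is not a
curve on $V$. So $\Gamma$ is irreducible and is the other end. The functions $s$ and $x$ are regular on
$V^\circ$, so they have poles along $\Gamma$.

Write $\omega^{-1}=h\,\partial^n$ with $h=\sum c_{i,l}\vartheta_{i,l}$. By (U1),
\begin{equation}\label{eq:ldU}
\ld_\omega(\xi_\kappa)=-1+\tfrac1n\max\{i-\kappa l:\ c_{i,l}\ne0\}.
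\end{equation}
Taking $\kappa=0$ and $\kappa=2$, we see that $i\le n$ for all terms and that $c_{n,0}\neq0$. So $n$ is even,
and $h$ has degree $n$ in $z$.

For the ruling by $s$, the place $\Gamma$ lies over $s=\infty$. By Lemma \ref{lem:min}(2), the coefficient of
$z^n$ in $h$ is therefore constant, and $\Gamma$ contains the mean $\phi$ of the roots of $h$. The coefficient
of $z^{n-1}$ comes from the terms $\vartheta_{n-1,l}$, which have $l\ge1$. So $\phi\in s\bC[s]$, and by (U3) we
may assume that $\phi=0$. Then $\Gamma$ is monomial in $(z,s)$. Since $s$ and $x$ have poles along it,
$\Gamma=\xi_\kappa$ with $\kappa<0$. The curves of $V$ are $\Gamma$ and those of $U$, so $V=\sD'_\kappa$.

\textbf{Step 6.} We check the numerical conditions.

In the dihedral cases $\xi_\kappa$ is a place, while $\xi_{\kappa'}$ is not a place for $\kappa'$ slightly less
than $\kappa$. By \eqref{eq:ldU}, $h$ has a term with $l\ge1$ and $\kappa=(i-n)/l$. For $\sD_\kappa$ we have
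$l\le n$. For $\sD'_\kappa$ we have $0\le i<n$. These are the stated conditions.

In the toric cases let $\tau$ be the polygon of $-(K_V+\Gamma)$. The edges corresponding to $\Gamma$ pass through
the origin, and the others are at lattice distance one from it. If there is only one other edge, we
place it on $\{i=-1\}$ and shear $\tau$ into $P$. Otherwise the other edges correspond to invariant curves of
$\bA^1\times\bP^1$ or of $\bA^2$. If there are three, then $\tau$ is a sector. If there are two, they are
adjacent, and we may assume that they join $(-1,-1)$ to $(j,-1)$ and to $(-1,i)$. Convexity at the origin
gives $\min(i,j)\le1$. After exchanging the coordinates if necessary, $\tau$ is again a sector.

We have $nB_V\sim-n(K_V+\Gamma)$. Over a smooth point of $C_0$ this holds because $N=n$. Over a node we have
$\rho(V)=1$, and both divisors are principal on the affine toric chart of the node of $\Gamma$. So their
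difference is equivalent to a numerically trivial multiple of the third invariant curve, which is zero.

Thus $nB_V$ is defined by a Laurent polynomial with exponents in $n\tau$. These exponents span the cone
$\bR_{\ge0}\tau$. Otherwise $\omega$ would have nonpositive log discrepancy at a monomial valuation outside the
dual cone of $\tau$, and such a valuation is not an lc place of $(V,\Gamma)$. In particular both rays contain
nonzero lattice points of $nP$.
\end{proof}

\subsection{Non-slc fibers and boundary part}\label{sec:fibers}
We now take $B$ and $A$ as in Theorem \ref{thm:fibers}.

\begin{proof}[Proof of the classification in Theorem \ref{thm:fibers}]
We work over $\cO=\widehat\cO_{\cC,p}$. No divisor of $\cX$ maps to $p$, so the closures of $\Theta$ and
$\Theta'$ are pulled back from $\cO$. Hence $-K_\cX$ is ample over $\cO$. In particular, the geometric generic
fiber of $X_0$ over $\bC[[x]]$ has one or two components.

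If it has one component, then $\cX$ is a $\bP^1$-bundle by Lemmas \ref{lem:bundle} and \ref{lem:open}. Let
$g\in\bC[[x]][z]$ be the equation of $D_0$. The point of $\Min(g)$ nearest to $\bD(0,0)$ is invariant. So in
suitable coordinates it is $\xi=\bD(0,\beta/\alpha)$ with $\beta\ge0$. Factor the initial form of $g$ at $\xi$.
The inequalities in (1) are those of Lemma \ref{lem:min}(1). If $\beta>0$, then $d>n$ because $\xi$ is the
nearest point. By Lemma \ref{lem:min}(4) the lc threshold of the fiber is $1+\psi_g(\xi)$, which gives $b$.

Suppose that there are two components. After a base change of $R$, the midpoint of the two discs is a
vertex. On its bundle $\cY$, the equation of $\cD$ reduces to a unit times $x^jQ^n$, where $Q$ is a primitive
quadratic form with nonzero discriminant. By the hypothesis, Lemma \ref{lem:bundle} and inversion of
adjunction, $(Y_0,\frac1nD_0)$ has no lc center over $p$. So $\{Q=0\}$ is smooth. We may assume that $Q=uv$ and
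$j<n$, or that $Q=u^2-xv^2$ and $2j<n$.

Apply Lemma \ref{lem:approx} along each branch of $\{Q=0\}$. As $m<n$, only alternative (1) can occur.
After a change of coordinates, $\cX$ therefore agrees in codimension one with the hypersurface
\eqref{eq:conic}. Both have ample anticanonical class, so they are isomorphic. The sections of $\cO(2)$
embed the special fiber as the conic in (2), and $D_0$ is cut out by a form $G$ of degree $n$. On the
normalization, $G(0,0,1)$ is the coefficient $f_n$ of Lemma \ref{lem:min}(2). So the lc threshold of the fiber
is $1-j/n$ in the first case and $\frac12(1-2j/n)$ in the second.
\end{proof}

\begin{remark}
For each $n$ there are finitely many numerical types in Theorem \ref{thm:fibers}(1), since
$\alpha\le2n$ and $\beta<n\alpha$. For $n=2$ the nonzero values of $b$ are
$\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56$, as in \cite[\S4.2.1]{ISZ25}. Our list also contains
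germs that are not in the tables there, such as $(z^2-x)^2+x^2z$ with $b=\frac12$.
\end{remark}

\section{Degenerations of curves on $\bP^1\times\bP^1$}\label{sec:examples}

Throughout this section $n\ge2$ and $\cY=\bP^1_x\times\bP^1_z$ over $R$.

\subsection{Realizing the vertical components}

\begin{lemma}\label{lem:realize}
Let $f_0,\dots,f_r\in\bC[t,x,z]$ have degree at most $2n$ in $z$. Assume that $f_0$ is congruent to $x^nz^n$
or to $x^{n/2}(z^2-x)^n$ modulo $t$. Let $\nu$ be an lc place of $(dx\,dz\,dt/t)^n/f_0$ centered over $x=t=0$,
whose value group is generated by $\nu(t)=1$. Let $\omega_0$ be the residue of this form along $\nu$. Assume that
$\nu(f_i)=\nu(f_0)$ for all $i$, and that the residues $h_i$ of $f_i/f_0$ generate a field of transcendence degree two.

Then for all large $m$, the valuation $\nu$ is a vertical component of a stable limit of smooth
$(2n,m)$-curves with $A=B=\frac1nD$. Its places are the lc places $\xi$ of $\omega_0$ with $\xi(h_i)\ge0$ for all $i$.
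\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\bC$-vector space of forms of bidegree $(2n,m)$ spanned by the $f_i$, the monomials
divisible by $x^M$, and $t^M$ times all monomials. Take $M$ so large that $\nu$ exceeds $\nu(f_0)$ on the added
elements, and take $m$ large. Let $\cD$ be defined by a general $f\in\Lambda$. The base locus of $\Lambda$ lies
over $x=t=0$, so the generic fiber of $\cD$ is smooth.

By inversion of adjunction, $(\cY,\frac1n\dv f_0+Y_0)$ is lc near the base locus. On a log resolution of
$\Lambda$, the moving part of $\cD$ is smooth and transverse to all strata, and it has coefficient
$\frac1n<1$. Hence $(\cY,\frac1n\cD+Y_0)$ is lc, and each of its lc places takes its least value on $\Lambda$ at
$f$. The valuation $\nu$ is one of these places.

Since $m>2n$, the divisor $K_\cY+\frac1n\cD$ is the pull-back of an ample divisor on $\bP^1_R$. By the negativity
lemma, our pair is crepant to the pair $(\cX,\cB+X_0)$ of Setup \ref{setup}, and $\cC=\bP^1_R$. The components
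of $X_0$ are lc places, so the functions $f_i/f$ are regular on $\cX\smallsetminus\cD$. The center of $\nu$ on
$\cX$ is not contained in $\cD$. The restrictions of these functions to it have transcendence degree two. So the
center is a component of $X_0$, and it is vertical.

The residue form of this component is $\omega_0/\sum c_ih_i$ with general $c_i$. The log discrepancies of
$\omega_0$ are nonnegative by adjunction. The same transversality argument now gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
By Proposition \ref{prop:vertical}, only the converse remains.

\textbf{Case 1: $\sT_\tau$.} Since $\tau$ is bounded, its cone does not contain $(1,0)$. So there are integers
$\alpha>0$ and $\beta$ with $\alpha j+\beta i\le0$ on $\tau$. Let $\nu$ be monomial in $(x,z,t)$ with weights
$(\alpha,\beta,1)$. Apply Lemma \ref{lem:realize} to $f_0=x^nz^n$ and to
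\[
t^{-\alpha j-\beta i}x^{n+j}z^{n+i},\qquad(j,i)\in n\tau\cap\bZ^2 .
\]
These lattice points span the cone of $\tau$; when it is a half-plane, they include the interior point
$(-1,0)$. So the places are the monomial valuations in the dual cone. Here $W=\bA^1\times\bP^1$, with coordinates
$x/t^\alpha$ and $z/t^\beta$. By Lemma \ref{lem:sections}, $V=\sT_\tau$.

In the dihedral cases, the numerical condition gives a basis element $\vartheta_{i,l}$ with $l\ge1$ and
$i-\kappa l=n$. For $\sD_\kappa$ we can take $l\le n$. Write $i=2j+\delta$. We will arrange that, in coordinates on
the residue field of $\nu$,
\begin{equation}\label{eq:target}
\omega_0^{-1}=x^{n/2}\partial^n,\qquad h_1=\vartheta_{i,l}/x^{n/2},\qquad h_2=1/x^{n/2}.
\end{equation}
Apply Lemma \ref{lem:min} to the ruling $(z,q)\mapsto z$. The lc places of $\omega_0$ are the $\xi_{\kappa'}$ with
$\kappa'\le2$, the curve $\{q=0\}$, and the monomial valuations with $\xi(q)\ge2\xi(z)>0$. The function $h_2$
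excludes the last kind. The function $h_1$ excludes $\{q=0\}$ and the $\xi_{\kappa'}$ with $\kappa'<\kappa$. So the
places will be the $\xi_{\kappa'}$ with $\kappa\le\kappa'\le2$.

\textbf{Case 2: $\sD_\kappa$.} Put $q=z^2-x$. Let $\nu$ be monomial in $(x,z,t)$ with weights $(2,1,1)$, and let
\[
f_0=x^{n/2}q^n,\qquad f_1=t^{(2-\kappa)l}x^jz^\delta q^{n-l},\qquad f_2=t^nq^n .
\]
Then \eqref{eq:target} holds in the coordinates $x/t^2$ and $z/t$ of $W=\bA^1\times\bP^1$. By Lemma
\ref{lem:sections}, $V=\sD_\kappa$.

\textbf{Case 3: $\sD'_\kappa$.} Here $i<n$. We twist the previous construction by an automorphism as in (U3).
Fix an integer $\beta>l$, and put
\[
c=t^{2\beta+1},\qquad q=z^2-x,\qquad z'=z-c/q,\qquad x'=z'^2-q .
\]
Let $\nu$ be monomial in $(z',q,t)$ with weights $(\beta,2\beta,1)$. Let $\bar z,\bar s,\bar x$ be the residues of
$z'/t^\beta$, $t^{2\beta}/q$ and $x'/t^{2\beta}$. Then $z/t$ has residue $\bar s$, and $x/t^2$ has residue $\bar s^2$.
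Consider the polynomials
\[
H=xq^2-2czq+c^2=q^2x',\qquad E=xq-cz=q(zz'-q).
\]
They have degrees $4$ and $2$ in $z$, and $E/(t^{\beta+1}q)$ has residue $\bar z\bar s$. Write
$l=\delta+\delta'+2k$ with $\delta'\in\{0,1\}$ and $k\ge0$, and let
\[
f_0=H^{n/2},\qquad
f_1=t^{(n-i+2\delta')\beta-\delta-2k}\,H^jE^\delta x^kq^{n-i-\delta'},\qquad
f_2=t^{n\beta}q^n .
\]
All exponents are nonnegative, the degrees in $z$ are at most $2n$, and $f_0\equiv x^{n/2}q^n$ modulo $t$. The
residues of $f_0/f_2$ and $f_1/f_2$ are $\bar x^{n/2}$ and $\bar x^j\bar z^\delta\bar s^l$. Since
$dx\wedge dz=dz'\wedge dq$, the valuation $\nu$ is an lc place, and \eqref{eq:target} holds in the coordinates
$(\bar z,\bar s)$.

It remains to identify $W$. The curve $T$ has coordinate $\bar s^2$, and $\Sigma$ has coordinate $\bar s$. The
functions $x'/t^{2\beta}$, $t^\beta z'/q$ and $t^{2\beta}/q$ define a model $U\times\Spec R$ over $\cC_w$. Its special
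fiber is $\nu$, and by (U3) its generic fiber is open in $X$. Lemma \ref{lem:open}, applied at each point of
$\Sigma$, shows that $U\subset W$. Since the fibers of $W$ are irreducible, $W=\oU$. By Lemma
\ref{lem:sections}, $V=\sD'_\kappa$.
\end{proof}

Case 3 also shows that the exception in Theorem \ref{thm:structure}(3) occurs.

\subsection{Realizing the fibers}

\begin{proof}[Proof of the converse in Theorem \ref{thm:fibers}]
We may increase $M$ so that the equation modulo $x^M$ determines the initial form in case (1), and
determines $j$ in case (2). In case (1) let $\cX=\cY$. In case (2), homogenize $Q=uv$ or $Q=u^2-xv^2$ in $x$, and
let $\cX$ be the hypersurface $\{Q=tq'\}$ in the corresponding $\bP(1,1,2)$-bundle over $\bP^1_R$. In both cases
the generic fiber is $\bP^1\times\bP^1$, and $-K_\cX$ is Cartier and ample over $\bP^1_R$.

Take $m$ large. Let $D_0$ be general among the members of $|\cO_{X_0}(2n,m)|$ that have the given equation
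modulo $x^M$. Away from $x=0$, its preimage in the normalization of $X_0$ is smooth and transverse to the
conductor, by Bertini's theorem. Over $x=0$ the boundary part is $b<1$, by the computations in
\S\ref{sec:fibers}. So $(X_0,\frac1nD_0)$ is slc, and its only possible slc center is the double curve. This curve
is contained neither in $D_0$ nor in a fiber.

Since $m>2n$, the pair $(X_0,(\frac1n+\epsilon_1)D_0+\epsilon_2F_0)$ is stable for any sum of fibers $F_0$ and all
small $\epsilon_1>0$ and $\epsilon_2\ge0$. By Serre vanishing, $D_0$ lifts to $\cX$, and a general lift has smooth
generic fiber.
\end{proof}

\begin{thebibliography}{BMSZ18}

\bibitem[AB21]{AB21} K.~Ascher and D.~Bejleri, \emph{Moduli of weighted stable elliptic surfaces and
invariance of log plurigenera}, Proc. Lond. Math. Soc. 122 (2021).

\bibitem[ABE22]{ABE22} V.~Alexeev, A.~Brunyate and P.~Engel, \emph{Compactifications of moduli of
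elliptic K3 surfaces: stable pair and toroidal}, Geom. Topol. 26 (2022).

\bibitem[AT21]{AT21} V.~Alexeev and A.~Thompson, \emph{ADE surfaces and their moduli},
J. Algebraic Geom. 30 (2021).

\bibitem[Bir22]{Bir22} C.~Birkar, \emph{Moduli of algebraic varieties}, arXiv:2211.11237.

\bibitem[BMSZ18]{BMSZ18} M.~Brown, J.~McKernan, R.~Svaldi and H.~Zong, \emph{A geometric
characterization of toric varieties}, Duke Math. J. 167 (2018).

\bibitem[DH21]{DH21} A.~Deopurkar and C.~Han, \emph{Stable log surfaces, admissible covers, and
canonical curves of genus 4}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[Hac04]{Hac04} P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004).

\bibitem[Inc20]{Inc20} G.~Inchiostro, \emph{Moduli of Weierstrass fibrations with marked section},
Adv. Math. 375 (2020).

\bibitem[ISZ25]{ISZ25} G.~Inchiostro, R.~Svaldi and J.~Zhao, \emph{Moduli of surfaces fibered in log
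Calabi--Yau pairs}, arXiv:2509.14145.

\bibitem[IZ25]{IZ25} G.~Inchiostro and J.~Zhao, \emph{Moduli of surfaces fibered in (log) Calabi--Yau
pairs II: elliptic surfaces}, arXiv:2512.24017.

\bibitem[IZ26]{IZ26} G.~Inchiostro and J.~Zhao, \emph{Projective moduli of log Calabi--Yau fibrations
over curves}, arXiv:2607.23878.

\bibitem[KMM94]{KMM94} S.~Keel, K.~Matsuki and J.~McKernan, \emph{Log abundance theorem for
threefolds}, Duke Math. J. 75 (1994).

\bibitem[Kol97]{Kol97} J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given
polynomial}, Electron. Res. Announc. Amer. Math. Soc. 3 (1997).

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge
University Press, 2013.

\bibitem[LN02]{LN02} G.~La Nave, \emph{Explicit stable models of elliptic surfaces with sections},
arXiv:math/0205035.

\bibitem[MN15]{MN15} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean
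analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).

\bibitem[OD26]{OD26} \emph{Orbifold degenerations of del Pezzo surfaces}, arXiv:2612.40795.

\bibitem[Ser80]{Ser80} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Z\'u\~n26]{Zun26} J.~P.~Z\'u\~niga, \emph{Orbifold degenerations of Hirzebruch surfaces},
arXiv:2608.27652.

\end{thebibliography}
\end{document}
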